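\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=450pt,textheight=675pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\D{\mathcal D}
\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\M{\mathcal M}
\renewcommand\O{\mathcal O}
\newcommand\bu{\mathbf u}
\newcommand\bv{\mathbf v}
\newcommand\bp{\mathbf p}
\newcommand\bd{\boldsymbol\delta}
\newcommand\SL{\mathrm{SL}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\rk{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of Kool's formula for\\ stable sheaves on toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
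Let $S$ be a smooth complete toric surface. A theorem of Kool expresses the Euler characteristics of the moduli spaces of $\mu$-stable torsion free sheaves on $S$ through GIT quotients of configurations of flags. We give a short proof for every polarization, rank, and first Chern class. The grading on a torus invariant sheaf is read off from the generalized eigenspaces of one linear operator, and stability is tested by taking leading terms. The argument uses no moduli spaces of equivariant sheaves and no deformation theory. It assumes neither Klyachko's classification nor the product formula of G\"ottsche and Yoshioka.
\end{abstract}

\section{Introduction}

Moduli spaces of stable sheaves can rarely be described explicitly. On a toric variety their Euler characteristics are nevertheless accessible, since only the sheaves fixed by the torus contribute. Klyachko \cite{Kly1, Kly2} translated such sheaves into linear algebra and carried out the count in rank 2 on $\PP^2$.

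Let $S$ be a smooth complete toric surface with torus $T$ and polarization $H$. We write $\M_S^H(r,c_1,c_2)$ for the moduli space of $\mu$-stable torsion free sheaves with the indicated rank and Chern classes. Kool \cite[Thm.~3.5]{Koo2} expressed the series
\[
\sum_{c_2} e(\M_S^H(r,c_1,c_2))\,q^{c_2}
\]
in terms of stable configurations of subspaces of $\C^r$, for all $S$, $H$, $r$, $c_1$. His proof combines four earlier results:
\begin{enumerate}
\item[(i)] the description of the fixed locus as a union of moduli schemes of equivariant sheaves \cite{Koo1}, which involves a comparison of invariant and equivariant sheaves and of their deformations;
\item[(ii)] the matching of $\mu$-stability with GIT stability \cite{Koo1}, where one reduces to equivariant subsheaves by Harder--Narasimhan and Jordan--H\"older theory;
\item[(iii)] Klyachko's formula for the Chern character \cite{Kly2};
\item[(iv)] the G\"ottsche--Yoshioka product formula \cite[Prop.~3.1]{Got}, which passes from locally free to torsion free sheaves.
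\end{enumerate}

In this paper we prove the same theorem (Theorem \ref{main}) without these results. For (i), we use only the element $t=(2,3)$ of $T$. An isomorphism $t^*\F\cong\F$ acts on the sections of $\F$, and since the numbers $2^a3^b$ are distinct, its generalized eigenspaces define a $\Z^2$-grading. For (ii), we replace the sections of an arbitrary subsheaf by their leading terms. For (iii), it is enough to compare two \v{C}ech complexes. Finally, we treat the fixed locus only as a constructible set and count its torsion free sheaves directly, so the infinite product of (iv) appears as a count of monomial ideals. The scheme structure of the fixed locus plays no role in the formula, and we do not recover it.

The paper is organized in three further sections. Section 2 describes the invariant sheaves and states the general facts that we quote. Section 3 treats Chern classes and stability and proves the theorem. Section 4 checks the normalizations in two known cases.

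We end with the relation to earlier work. The overall plan of localizing to configurations of flags is that of Klyachko and Kool, and our intermediate statements are known in some form; the contribution is the proofs. That invariance implies equivariance is due to Klyachko \cite{Kly1} for vector bundles and to Kool \cite{Koo1} for simple sheaves. The stability criterion goes back to \cite{Kly2, KS, Koo1}; see \cite{BDGP, HNS} for later treatments. Payne \cite{Pay} gives a concise account of Klyachko's classification and constructs the families that we use in Section 3.3, and Clarke and Tipler \cite{CT} give a short derivation of the first Chern class. Grading a space by the eigenvalues of one automorphism is a familiar device, for instance from Frobenius weights, and the use of leading terms is Macaulay's \cite[Ch.~15]{Eis}. We have not seen either used to prove this theorem. Recent work applies Kool's formula \cite{KPT} or extends his method to toric stacks \cite{Kun}.

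\medskip
\noindent\textbf{Notation.} We work over $\C$, and varieties may be reducible. Sheaves are coherent. The topological Euler characteristic is $e(\cdot)$ and the holomorphic one is $\chi(\cdot)$. The slope of a torsion free sheaf is $\mu(\F)=c_1(\F)\cdot H/\rk\F$, and $\F$ is $\mu$-stable if $\mu(\G)<\mu(\F)$ for all $\G\subset\F$ with $0<\rk\G<\rk\F$.

\section{Sheaves on toric surfaces}

In this section we build vector bundles from filtrations, and show that every invariant torsion free sheaf has finite colength in one of them.

\subsection{Locally free sheaves from filtrations}

\noindent\emph{The surface.} We follow \cite{Ful}. Let $\rho_1,\ldots,\rho_N\in\Z^2$ be the primitive generators of the rays of the fan in cyclic order, with $\rho_1=(1,0)$ and $\rho_2=(0,1)$. Indices are taken modulo $N=e(S)$. Let $D_i$ be the divisor of $\rho_i$. The classes $D_3,\ldots,D_N$ form a basis of $H^2(S,\Z)$.

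Write $z^m$ for the character of $T$ indexed by $m\in M=\Z^2$. The surface is covered by the charts $U_i=\operatorname{Spec}\C[x_i,y_i]$, where
\[
z^m=x_i^{\langle m,\rho_i\rangle}y_i^{\langle m,\rho_{i+1}\rangle}.
\]
Put $U_i'=U_{i-1}\cap U_i=\operatorname{Spec}\C[x_i,y_i^{\pm1}]$. Any intersection of two or more distinct charts is some $U_i'$ or $T$. The $U_i'$ cover the complement of the $N$ fixed points.

For a torsion free sheaf $\F$, we view the sections over any of these open sets as elements of $\Gamma(T,\F)$. For $D=\sum_i d_iD_i$ we then have
\begin{equation}\label{sections}
H^0(\F(D))=\bigcap_i x_i^{-d_i}y_i^{-d_{i+1}}\,\Gamma(U_i,\F)\ \subset\ \Gamma(T,\F).
\end{equation}

\noindent\emph{Klyachko's construction.} Let $V$ be a vector space of dimension $r$, and let $V[M]=\bigoplus_m Vz^m$ be the $M$-graded module of Laurent polynomials with coefficients in $V$. Suppose that for each $i$ we are given an increasing filtration $V_i(k)$ of $V$, equal to $0$ for $k\ll0$ and to $V$ for $k\gg0$. Define submodules of $V[M]$ by
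\begin{equation}\label{bundle}
\Gamma(U_i,\E)=\bigoplus_{k,l\in\Z}\big(V_i(k)\cap V_{i+1}(l)\big)\,x_i^ky_i^l,
\qquad
\Gamma(U_i',\E)=\bigoplus_{m\in M}V_i(\langle m,\rho_i\rangle)\,z^m .
\end{equation}
Inverting $y_i$, $x_i$, or both in the first module gives $\Gamma(U_i',\E)$, $\Gamma(U_{i+1}',\E)$, or $V[M]$. Hence these modules glue to a sheaf $\E$ on $S$.

Any two filtrations of $V$ admit a common adapted basis $b_1,\ldots,b_r$. Choose one for $V_i$ and $V_{i+1}$, and let $k_a,l_a$ be the least integers with $b_a\in V_i(k_a)$ and $b_a\in V_{i+1}(l_a)$. Then
\begin{equation}\label{free}
\Gamma(U_i,\E)=\bigoplus_{a=1}^r\C[x_i,y_i]\cdot b_a\,x_i^{k_a}y_i^{l_a},
\end{equation}
so $\E$ is locally free of rank $r$. If $r=1$ and $V_i$ jumps at $u_i$, then $\E=\O(-\sum_iu_iD_i)$.

We record filtrations in the notation of \cite{Koo2}.

\begin{definition}
Let $V=\C^r$. Let $u_i$ be the least $k$ with $V_i(k)\neq0$. For $0<a<r$, let $v_{a,i}$ be the number of $k$ with $\dim V_i(k)=a$. If $v_{a,i}>0$, denote this $a$-dimensional subspace by $p_{a,i}$. If $v_{a,i}=0$, there is no $p_{a,i}$, and all terms involving it are omitted. The \emph{toric data} $(\bu,\bv,\bp)$ determine the filtrations, and we write $\E=\E(\bu,\bv,\bp)$. The data are \emph{framed} if $u_1=u_2=0$.
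\end{definition}

The torus acts on $V[M]$ by $wz^m\mapsto t^mwz^m$, and this makes $\E$ equivariant. Call a subsheaf $\F\subset\E$ \emph{graded} if every $\Gamma(U_i,\F)$ is a graded subspace of $V[M]$. These are the subsheaves preserved by the action, so they satisfy $t^*\F\cong\F$ for all $t\in T$.

\subsection{Invariant sheaves}

For the converse, one element of the torus is enough.

\begin{proposition}\label{existence}
Let $\F$ be a torsion free sheaf of rank $r>0$ with $t^*\F\cong\F$ for $t=(2,3)\in T$. Then $\F$ is isomorphic to a graded subsheaf of finite colength of $\E(\bu,\bv,\bp)$, for some framed toric data.
\end{proposition}

\begin{proof}
Pulling back by $t$ and applying the isomorphism gives a linear automorphism $\phi$ of $\Gamma=\Gamma(T,\F)$. It preserves all $\Gamma(U_i,\F)$ and $\Gamma(U_i',\F)$, and
\[
\phi(z^ms)=t^mz^m\phi(s),\qquad t^m=2^{m_1}3^{m_2}.
\]
By \eqref{sections}, $\phi$ preserves the finite dimensional spaces $H^0(\F(n\sum_iD_i))$, whose union is $\Gamma$. Thus $\Gamma=\bigoplus_{c\in\C^*}\Gamma_c$ is the sum of the generalized eigenspaces of $\phi$, and $z^m\Gamma_c=\Gamma_{t^mc}$.

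The action $c\mapsto t^mc$ of $M$ on $\C^*$ is free. Choose one $c$ in each orbit and let $V$ be the sum of the corresponding $\Gamma_c$. Then
\[
\Gamma=\bigoplus_{m\in M}Vz^m=V[M],
\]
and $\dim V=r$ because $\Gamma$ has rank $r$. A subspace preserved by $\phi$ is the sum of its intersections with the $\Gamma_c$, so it is graded. This applies to all $\Gamma(U_i,\F)$ and $\Gamma(U_i',\F)$.

A graded $\C[x_i,y_i^{\pm1}]$-submodule of $V[M]$ has the form $\bigoplus_{k,l}V_i(k)x_i^ky_i^l$ for an increasing filtration $V_i(k)$ of $V$. The module $\Gamma(U_i',\F)$ is finitely generated and becomes $V[M]$ on inverting $x_i$, so its filtration is $0$ for $k\ll0$ and $V$ for $k\gg0$. Let $\E$ be the bundle defined by these filtrations. Then
\[
\Gamma(U_i,\F)\subset\Gamma(U_i',\F)\cap\Gamma(U_{i+1}',\F)=\Gamma(U_i,\E).
\]
Hence $\F$ is a graded subsheaf of $\E$, equal to $\E$ away from the fixed points. Finally, replacing $V$ by $Vz^m$ changes $u_i$ to $u_i-\langle m,\rho_i\rangle$, and $m=(u_1,u_2)$ makes the data framed.
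\end{proof}

Suppose that $\F$ has finite colength $n$ in a locally free sheaf $\E$. Then $\F^{**}=\E$ by Hartogs' theorem, and
\begin{equation}\label{colength}
c_1(\F)=c_1(\E),\qquad c_2(\F)=c_2(\E)+n.
\end{equation}
Intersecting a subsheaf of $\E$ with $\F$ changes neither its rank nor its slope. So $\F$ is $\mu$-stable if and only if $\E$ is.

\begin{proposition}\label{uniqueness}
Let $\F\subset\E=\E(\bu,\bv,\bp)$ and $\F'\subset\E'=\E(\bu',\bv',\bp')$ be $\mu$-stable subsheaves of finite colength, with both sets of data framed. Then $\F\cong\F'$ if and only if $(\bu,\bv)=(\bu',\bv')$ and some $g\in\SL(r,\C)$ satisfies $g\bp=\bp'$ and $g\F=\F'$. If in addition $\bp=\bp'$, then $\F=\F'$.
\end{proposition}

\begin{proof}
The condition is clearly sufficient. Conversely, an isomorphism $\F\to\F'$ extends to an isomorphism $\E\to\E'$ of double duals. Over $T$ it is a Laurent polynomial $\sum_mg_mz^m$ with matrix coefficients. Since the modules \eqref{bundle} are graded, each term $g_mz^m$ is itself a homomorphism $\E\to\E'$. A stable sheaf has only scalar endomorphisms, so $\operatorname{Hom}(\E,\E')$ is one-dimensional and there is only one term $gz^m$. It follows that $g$ is invertible and
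\[
gV_i(k)=V_i'(k+\langle m,\rho_i\rangle)\qquad\text{for all }i,k.
\]
The framings force $m=0$, and we can rescale $g$ to have determinant $1$. If $\bp=\bp'$, then $g$ is an automorphism of $\E$, hence a scalar.
\end{proof}

\subsection{Moduli spaces and Euler characteristics}

Besides basic sheaf theory, including Riemann--Roch and Serre vanishing, we quote three general facts. None of them concerns toric sheaves.

\medskip
\noindent\emph{Moduli spaces} \cite[Thms.~2.2.4, 4.3.4]{HL}. The coarse moduli scheme $\M_S^H(r,c_1,c_2)$ is quasi-projective. A flat family of $\mu$-stable sheaves with these invariants induces a morphism to it, and $T$ acts on it algebraically by pull-back. The length $n$ quotients of the members of a family of sheaves on $S$ are parametrized by a relative Quot scheme, projective over the base.

\medskip
\noindent\emph{Euler characteristics} \cite[Sect.~4.5]{Ful}, \cite[Sect.~3]{Joy}, \cite{Bia}. The function $e$ extends additively to constructible sets. If $f$ is a morphism, $Z$ is constructible, and all fibres of $Z\to f(Z)$ have Euler characteristic $c$, then
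\begin{equation}\label{fibres}
e(Z)=c\cdot e(f(Z)).
\end{equation}
In particular $e(Z)=e(f(Z))$ if $f$ is injective on $Z$. If a torus acts on a variety, then the variety and its fixed locus have the same Euler characteristic.

\medskip
\noindent\emph{Mumford's criterion} \cite[Thm.~11.1]{Dol}. Linearize the action of $\SL(r,\C)$ on a product of Grassmannians of $\C^r$ by positive weights $\kappa_j$. A point $(p_j)$ is properly stable if and only if
\begin{equation}\label{mumford}
\frac1{\dim W}\sum_j\kappa_j\dim(W\cap p_j)<\frac1r\sum_j\kappa_j\dim p_j
\qquad\text{for all }0\neq W\subsetneq\C^r.
\end{equation}
The properly stable locus has a geometric quotient, and hence so does each of its invariant locally closed subvarieties.

\section{The generating function}

We first determine the Chern classes and the stability of $\E=\E(\bu,\bv,\bp)$, and then count. For a subspace $W\subset V=\C^r$, let $\E_W\subset\E$ be the locally free sheaf defined by the filtrations $W\cap V_i(k)$. Its sections on each chart are those sections of $\E$ that lie in $W[M]$.

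\subsection{Chern classes}

By \eqref{free}, $\det\E$ is the line bundle whose $i$th filtration jumps at
\[
\sum_ak_a=ru_i+\sum_{k\geq u_i}\operatorname{codim}V_i(k).
\]
This identity only requires $V_i(k)=0$ for $k<u_i$. It therefore applies to $W$ with the same $u_i$, and gives
\begin{equation}\label{c1}
c_1(\E_W)=-\sum_i\Big(u_i\dim W+\sum_av_{a,i}\big(\dim W-\dim(W\cap p_{a,i})\big)\Big)D_i .
\end{equation}

Introduce the classes
\[
B_a=\sum_iv_{a,i}D_i\quad(0<a<r),\qquad A_a=\sum_iu_iD_i+B_1+\cdots+B_a\quad(0\leq a<r).
\]
Let $\bd$ be the collection of numbers $\delta_{a,b,i}=\dim(p_{a,i}\cap p_{b,i+1})$, indexed by the triples for which both subspaces are present. Put
\[
R(\bv,\bd)=\sum_{a,b,i}v_{a,i}\,v_{b,i+1}\big(\min\{a,b\}-\delta_{a,b,i}\big).
\]

\begin{proposition}\label{chern}
We have $c_1(\E)=-\sum_aA_a$ and $c_2(\E)=\sum_{a<b}A_aA_b+R(\bv,\bd)$.
\end{proposition}

\begin{proof}
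The first formula is \eqref{c1} for $W=V$. For the second, keep $\bu,\bv$ and replace each $p_{a,i}$ by the span of the first $a$ coordinate vectors. This gives the bundle $\E'=\bigoplus_{a=0}^{r-1}\O(-A_a)$, with $c_1(\E')=c_1(\E)$ and $c_2(\E')=\sum_{a<b}A_aA_b$.

The \v{C}ech complexes of $\E$ and $\E'$ for the cover $\{U_i\}$ are $M$-graded with finite dimensional pieces, so $\chi$ can be computed one weight at a time. On intersections of two or more charts, the weight spaces of the two bundles have equal dimensions by \eqref{bundle}. Only the charts themselves contribute to the difference, and Riemann--Roch gives
\begin{align*}
c_2(\E)-c_2(\E')&=\chi(\E')-\chi(\E)\\
&=\sum_{i,k,l}\Big(\min\{\dim V_i(k),\dim V_{i+1}(l)\}-\dim\big(V_i(k)\cap V_{i+1}(l)\big)\Big).
\end{align*}
A term vanishes if either subspace is $0$ or $V$, and the pair $(p_{a,i},p_{b,i+1})$ occurs $v_{a,i}v_{b,i+1}$ times. So the sum is $R(\bv,\bd)$.
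\end{proof}

Now fix $c_1\in H^2(S,\Z)$. Choosing a framed $\bu$ is the same as choosing the class $A_0\in H^2(S,\Z)$, and the condition $c_1(\E)=c_1$ reads $rA_0=-c_1-\sum_b(r-b)B_b$. It has a solution exactly when $\bv$ belongs to
\[
C=\Big\{\bv\in\Z_{\geq0}^{(r-1)N}\ :\ -c_1+\sum_{a=1}^{r-1}aB_a\in rH^2(S,\Z)\Big\}.
\]
The solution is then unique, and $\sum_{a<b}A_aA_b=\frac12c_1^2-\frac12\sum_aA_a^2$ is equal to
\[
Q(\bv)=\frac12c_1^2-\frac1{2r^2}\sum_{a=0}^{r-1}\Big(-c_1-\sum_{b=1}^{r-1}(r-b)B_b+r\sum_{b=1}^aB_b\Big)^2 .
\]
These are the set $C$ and the polynomial $Q$ of \cite{Koo2}. The coordinate expressions given there result from substituting
\[
c_1=\sum_{i\geq3}f_iD_i,\qquad B_a=\sum_{i\geq3}(v_{a,1}\xi_i+v_{a,2}\eta_i+v_{a,i})D_i,\qquad\text{where }(\xi_i,\eta_i)=-\rho_i.
\]

\subsection{Stability}

\begin{proposition}\label{stability}
The bundle $\E(\bu,\bv,\bp)$ is $\mu$-stable if and only if $\bp$ is properly GIT stable for the weights $\kappa_{a,i}=(H\cdot D_i)v_{a,i}$.
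\end{proposition}

\begin{proof}
By \eqref{c1}, for $W\neq0$,
\[
\mu(\E_W)=-H\cdot A_{r-1}+\frac1{\dim W}\sum_{a,i}\kappa_{a,i}\dim(W\cap p_{a,i}).
\]
Thus \eqref{mumford} says that $\mu(\E_W)<\mu(\E)$ for all $0\neq W\subsetneq V$. It remains to find, for any subsheaf $0\neq\G\subset\E$, a subspace $W$ with $\dim W=\rk\G$ and $\mu(\G)\leq\mu(\E_W)$.

Order $M$ lexicographically, so that each non-zero element of $V[M]$ has a leading term $wz^m$. Let $W$ consist of $0$ and the leading coefficients $w$ of the non-zero elements of $\Gamma(T,\G)$. This is a subspace, since multiplication by a monomial moves any leading exponent to $0$. Elements with linearly independent leading coefficients have non-zero wedge product over $\C[M]$, so $\dim W\leq\rk\G$.

Represent $H$ by a combination of the $D_i$. By \eqref{sections}, $H^0(\E(nH))$ is a graded subspace of $V[M]$. Hence the leading term of a section of $\G(nH)$ lies in
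\[
H^0(\E(nH))\cap W[M]=H^0(\E_W(nH)).
\]
By Gaussian elimination, $H^0(\G(nH))$ has a basis with linearly independent leading terms. Therefore
\[
h^0(\G(nH))\leq h^0(\E_W(nH))\qquad\text{for all }n.
\]
For $n\gg0$ the left side is
\[
\rk\G\cdot\Big(\tfrac12H^2n^2+\big(\mu(\G)-\tfrac12K_S\cdot H\big)n\Big)+\text{constant},
\]
and the same formula holds for $\E_W$. The coefficients of $n^2$ give $\rk\G\leq\dim W$, so equality holds. The coefficients of $n$ then give $\mu(\G)\leq\mu(\E_W)$.
\end{proof}

\subsection{Main theorem}

\noindent\emph{Subsheaves of one bundle.} Let $P(n)$ be the number of $rN$-tuples of partitions of total size $n$, so that
\[
\sum_{n\geq0}P(n)q^n=\prod_{k\geq1}(1-q^k)^{-rN}.
\]
The graded subsheaves of colength $n$ in $\E=\E(\bu,\bv,\bp)$ form a variety $X_n(\E)$, namely the $T$-fixed locus of the Quot scheme. We count them by monomial ideals, as in \cite{ES}.

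\begin{proposition}\label{quot}
We have $e(X_n(\E))=P(n)$.
\end{proposition}

\begin{proof}
The quotient by such a subsheaf is supported at the fixed points, each of which lies in just one chart. So the subsheaf amounts to independent choices of graded submodules of the $N$ free modules \eqref{free}, of total colength $n$. Rescaling the $rN$ basis elements gives an action of $(\C^*)^{rN}$ on $X_n(\E)$. A fixed point is a choice of one graded ideal of $\C[x_i,y_i]$ for each basis element. Graded ideals are monomial, and monomial ideals of finite colength correspond to partitions. Hence there are $P(n)$ fixed points.
\end{proof}

\noindent\emph{Configurations.} For given $\bv$ and $\bd$, let
\[
\D_{(\bv,\bd)}\subset\prod_{v_{a,i}>0}\Gr(a,r)
\]
be the reduced locally closed subvariety of all $\bp$ such that $p_{a,i}\subset p_{b,i}$ for $a<b$ and $\dim(p_{a,i}\cap p_{b,i+1})=\delta_{a,b,i}$ for all $a,b$. Let $\D^s_{(\bv,\bd)}$ be its open subset of properly stable points for the weights $(H\cdot D_i)v_{a,i}$.

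\begin{theorem}[Kool]\label{main}
For every smooth complete toric surface $S$, polarization $H$, rank $r>0$, and class $c_1\in H^2(S,\Z)$,
\[
\sum_{c_2}e(\M_S^H(r,c_1,c_2))\,q^{c_2}
=\frac1{\prod_{k\geq1}(1-q^k)^{re(S)}}\sum_{\bv\in C}\sum_{\bd}
e\big(\D^s_{(\bv,\bd)}/\SL(r,\C)\big)\,q^{Q(\bv)+R(\bv,\bd)} .
\]
Only finitely many non-empty $\D^s_{(\bv,\bd)}$ have exponent $Q(\bv)+R(\bv,\bd)$ below any given bound.
\end{theorem}

\begin{proof}
Fix $c_2$ and put $\M=\M_S^H(r,c_1,c_2)$. Let $\tau=(\bv,\bd,n)$ run through the triples with
\[
\bv\in C,\qquad \D^s_{(\bv,\bd)}\neq\varnothing,\qquad n=c_2-Q(\bv)-R(\bv,\bd)\geq0.
\]
Write $\D_\tau=\D^s_{(\bv,\bd)}$. For $\bp\in\D_\tau$ write $\E_\bp=\E(\bu,\bv,\bp)$, where $\bu$ is the framed vector determined by $\bv$ and $c_1$.

The spaces $V_i(k)\cap V_{i+1}(l)$ have constant dimension on the reduced variety $\D_\tau$, so they form subbundles of the trivial bundle. Read with these subbundles, \eqref{bundle} defines a $T$-equivariant sheaf on $S\times\D_\tau$ with fibres $\E_\bp$. It is flat over $\D_\tau$, because its weight spaces are vector bundles. The $T$-fixed locus of its relative Quot scheme is the variety
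\[
X_\tau=\{(\bp,\F)\ :\ \bp\in\D_\tau,\ \F\in X_n(\E_\bp)\}.
\]
The kernel of the universal quotient is a flat family with fibres $\F$. These are $\mu$-stable with Chern classes $c_1,c_2$, by \eqref{colength} and Propositions \ref{chern} and \ref{stability}. We obtain a morphism $X_\tau\to\M$, whose image $Y_\tau$ is a non-empty constructible subset of $\M^T$.

By Proposition \ref{existence}, every point of $\M^T$ is a graded subsheaf of finite colength of a bundle with framed toric data. By \eqref{colength} and Propositions \ref{chern} and \ref{stability} again, it lies in some $Y_\tau$. By Proposition \ref{uniqueness}, this $\tau$ is unique. Thus
\[
\M^T=\bigsqcup_\tau Y_\tau .
\]
This countable union is finite. Indeed, an irreducible complex variety is not a countable union of proper closed subsets. So each component of $\M^T$ has a dense open subset inside a single $Y_\tau$, and Noetherian induction applies to the complement. This proves the last assertion of the theorem.

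To compute $e(Y_\tau)$, consider the constructible set
\[
Z_\tau=\{([\bp],[\F])\ :\ (\bp,\F)\in X_\tau\}\ \subset\ \big(\D_\tau/\SL(r,\C)\big)\times\M .
\]
By Proposition \ref{uniqueness}, the second projection maps $Z_\tau$ bijectively to $Y_\tau$, and $X_n(\E_\bp)$ maps bijectively to the fibre of the first projection over $[\bp]$. Hence \eqref{fibres} and Proposition \ref{quot} give
\[
e(Y_\tau)=e(Z_\tau)=P(n)\,e\big(\D_\tau/\SL(r,\C)\big).
\]
Therefore $e(\M)=e(\M^T)=\sum_\tau P(n)\,e(\D_\tau/\SL(r,\C))$, which is the coefficient of $q^{c_2}$ on the right side of the formula.
\end{proof}

\section{Examples}

We evaluate the formula in two known cases. Hirzebruch surfaces and rank 3 on $\PP^2$ are treated in \cite[Sect.~4]{Koo2}.

\subsection{Rank 1}

Here $\bv$ and $\bd$ are empty, the configuration space is a point, and $Q=R=0$. The series is $\prod_k(1-q^k)^{-e(S)}$, the familiar one for Hilbert schemes of points (see \cite{ES} for $S=\PP^2$).

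\subsection{Rank 2 on $\PP^2$}

Let $c_1=H$ be the class of a line and write $v_i=v_{1,i}$. Then $\bv\in C$ means that $v_1+v_2+v_3$ is odd. By \eqref{mumford}, a stable configuration consists of three distinct points of $\PP^1$ whose weights satisfy the strict triangle inequalities. Each non-empty quotient is thus a point, with exponent
\[
Q+R=\tfrac14\big(1-(v_1+v_2+v_3)^2\big)+v_1v_2+v_2v_3+v_3v_1.
\]
The admissible weights are $(b+c+1,\,c+a+1,\,a+b+1)$ with $a,b,c\in\Z_{\geq0}$. Theorem \ref{main} becomes
\[
\sum_{c_2}e(\M_{\PP^2}^H(2,H,c_2))\,q^{c_2}
=\frac{\sum_{a,b,c\geq0}q^{1+a+b+c+ab+bc+ca}}{\prod_{k\geq1}(1-q^k)^6}
=q+9q^2+48q^3+203q^4+\cdots .
\]

\noindent\emph{Comparison with the literature.} The numerator begins $q+3q^2+3q^3+6q^4$. Its coefficients are three times the Hurwitz class numbers $\frac13,1,1,2$ of discriminants $-3,-7,-11,-15$, in agreement with Klyachko's formula \cite{Kly2}.

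\end{document}
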